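# The Optimal Approximation Ratio for the Log-Partition Function in Terms of Arboricity and Alphabet Size

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cosson and Shah approximate the log-partition function of a pairwise graphical model with non-negative potentials within a factor $1/\sqrt{\kappa}$, where $1/\kappa$ is the fractional arboricity of the graph. We improve their guarantee by taking the alphabet size $q$ into account. A deterministic polynomial-time method achieves ratio
$$O\left(\sqrt{\frac{\log(1+\kappa q)}{\kappa\log(1+q)}}\right).$$
Under the Unique Games Conjecture, this is optimal up to an absolute constant for every $\kappa$ and $q$. When $\kappa q\to\infty$ we also find the leading constant: away from the jumps of the floor function, the optimal ratio is $(1+o(1))/\sqrt{\kappa\lfloor \log q/\log(\kappa q)\rfloor}$. Finally, we determine the order of the worst-case ratio of the tree-reweighted bound for all $\kappa$ and $q$, unconditionally.

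**Keywords:** variational inference, log-partition function, fractional arboricity, semidefinite programming, hardness of approximation

## 1. Introduction

**The Setup.** Let $G=(V,E)$ be a graph with $N$ vertices and $\mathcal X$ an alphabet of size $q\ge2$. Each edge carries a potential $f_{uv}:\mathcal X^2\to\mathbb R_+$. We wish to estimate
$$\Phi=\log\sum_{x\in\mathcal X^V}e^{f(x)},\qquad f(x)=\sum_{uv\in E}f_{uv}(x_u,x_v).$$
Logarithms are natural. The sparsity of $G$ is measured by
$$\kappa(G)=\min_{S\subset V:\,E(S)\neq\emptyset}\frac{|S|-1}{|E(S)|},$$
where $E(S)$ is the set of edges inside $S$. For $\kappa\in(0,1]$ and a method ALG with output $\widehat\Phi$, put
$$\alpha(\kappa,q,\mathrm{ALG})=\sup\,\max\{\Phi/\widehat\Phi,\ \widehat\Phi/\Phi\}.$$
The supremum is over all models with alphabet size $q$ and $\kappa(G)\ge\kappa$. Methods are given $\kappa$. One may always use $\kappa=\kappa(G)$, which is computable in polynomial time [2].

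**Prior Work.** Cosson and Shah [2] proved that a variant $\mathrm{TRW}'$ of the tree-reweighted method [14] has $\alpha^2\le1/\kappa$ for all $q$. They asked how tight their analysis is, particularly for the tree-reweighted bound itself. Li and Risteski [8] obtained guarantees for Ising models by adding the trivial entropy bound to a semidefinite relaxation. Our estimator has the same form.

At zero temperature the problem becomes Max 2-CSP, and $\alpha^2$ corresponds to the usual one-sided approximation factor. In terms of $q$ alone, Kindler, Kolla and Trevisan [6] achieve a factor $O(q/\log q)$. This order is optimal under the Unique Games Conjecture (UGC) [5]. In terms of the maximum degree $\Delta$ alone, a factor $(\Delta+1)/2$ is achievable. Lee and Manurangsi [7] showed that $(1/2-o(1))\Delta$ is hard for large alphabets under UGC, and Minzer and Zheng [9] removed that assumption. Gains from bounded degree over the Boolean alphabet are studied in [4].

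These results together give $\alpha^2\le\min\{1/\kappa,\,O(q/\log q)\}$. They leave open whether sparsity and alphabet size can be exploited jointly to improve the order of this bound.

**Summary of Contributions.** We show that they can, and we find the optimal trade-off. Define
$$R(\kappa,q)=\frac{\log(1+\kappa q)}{\kappa\log(1+q)}\in[1,1/\kappa].$$

**Theorem 1.** *There are absolute constants $c,C>0$ such that the following hold for all $\kappa\in(0,1]$ and $q\ge2$.*

*(a) A deterministic method, running in time polynomial in $q$ and the input size, has $\alpha^2\le\min\{1/\kappa,\ C\,R(\kappa,q)\}$.*

*(b) Assuming UGC and $\mathrm P\ne\mathrm{NP}$, every polynomial-time method has $\alpha^2\ge c\,R(\kappa,q)$.*

For large $\kappa q$ we obtain the leading constant as well. Write
$$\tau=\frac{\log q}{\log(\kappa q)}\ge1.$$

**Theorem 2.** *For every $\epsilon\in(0,1)$ there is $A$ such that the following hold whenever $\kappa q\ge A$.*

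*(a) A deterministic polynomial-time method has*
$$\alpha^2\le\frac{1+\epsilon}{\kappa\,\max\{1,\lfloor(1-\epsilon)\tau\rfloor\}}.$$

*(b) Assuming UGC and $\mathrm P\ne\mathrm{NP}$, every polynomial-time method has*
$$\alpha^2\ge\frac{1-\epsilon}{\kappa\,\lfloor(1+\epsilon)\tau\rfloor}.$$

For example, let $\kappa\to0$ with $q=\kappa^{-\gamma}$. The optimal ratio is then a staircase in $\gamma$.

| Exponent | Optimal $\alpha$, up to a factor $1+o(1)$ |
|---|---|
| $\gamma>2$ | $1/\sqrt{\kappa}$ |
| $3/2<\gamma<2$ | $1/\sqrt{2\kappa}$ |
| $1+\frac1k<\gamma<1+\frac1{k-1}$ | $1/\sqrt{k\kappa}$ |

The gain over earlier work is unbounded. At $\kappa=(\log q)/q$, both previous bounds on $\alpha^2$ have order $q/\log q$, while the optimum is $(1+o(1))\,q\log\log q/\log^2q$.

Our third result answers the tightness question for the tree-reweighted bound $U^{\mathrm{TRW}}$, recalled in Section 2. Let $T(\kappa,q)$ be the supremum of $U^{\mathrm{TRW}}/\Phi$ over the same class of models.

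**Theorem 3.** *For all $\kappa\in(0,1]$ and $q\ge 2$, with absolute implied constants,*
$$T(\kappa,q)=\Theta\left(\frac{\log(1+\kappa q\log q)}{\kappa\log q}\right).$$
*Moreover, for every $\epsilon\in(0,1)$ there is $A$ such that $T(\kappa,q)$ lies between the two bounds of Theorem 2 whenever $\kappa q\ge\max\{A,(\log q)^A\}$.*

Thus a rescaled tree-reweighted bound is optimal on every step in the table. At $\kappa q=1$ it loses a factor of order $\log\log q$ in $\alpha^2$.

A proof of UGC has recently been announced [11]. We keep it as an explicit hypothesis, and use it only in Theorems 1(b) and 2(b).

**Outline of Paper.** Section 2 recalls the relaxations. Section 3 proves the upper bounds and Section 4 the lower bounds. Section 5 describes what remains open. The lemmas are proved in the appendices.

## 2. Preliminaries and Background

### 2.1 Two Relaxations

*Pseudo-marginals* $\mu$ consist of distributions $\mu_v$ on $\mathcal X$ and $\mu_{uv}$ on $\mathcal X^2$ such that each $\mu_{uv}$ has marginals $\mu_u$ and $\mu_v$. Their value is
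$$\langle f,\mu\rangle=\sum_{uv\in E}\sum_{a,b}f_{uv}(a,b)\mu_{uv}(a,b).$$
Let $\mathrm{LP}(f)$ be the largest such value.

Let $\mathrm{SDP}(f)$ be the largest value when $\mu$ must also have a *vector representation*. This consists of a unit vector $z_0$ and vectors $z_{v,a}$ with
$$\sum_a z_{v,a}=z_0,\qquad\langle z_{v,a},z_{v,b}\rangle=0\ \ (a\ne b),\qquad\langle z_{u,a},z_{v,b}\rangle=\mu_{uv}(a,b)\ \ (uv\in E),$$
and $\|z_{v,a}\|^2=\mu_v(a)$. This is the basic semidefinite relaxation. It can be solved to any fixed relative accuracy in polynomial time, and we absorb that error into our constants.

### 2.2 Forests and the Tree-Reweighted Bound

Throughout, $d=\lceil1/\kappa\rceil$. By Nash-Williams' theorem, a graph with $|E(S)|\le d(|S|-1)$ for all non-empty $S$ is a union of $d$ forests. In particular, $G$ has an orientation with out-degrees at most $d$. On a forest, pseudo-marginals are the marginals of a true distribution. Since the potentials are non-negative, it follows that
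$$\mathrm{SDP}(f)\le\mathrm{LP}(f)\le d\max f.\tag{1}$$
A uniformly random assignment also gives $\mathrm{LP}(f)\le q^2\max f$.

We use the tree-reweighted bound in its standard form [14]:
$$U^{\mathrm{TRW}}=\min_\rho\max_\mu\big\{\langle f,\mu\rangle+\mathbb E_{F\sim\rho}H(\mu^F)\big\}.$$
Here $\rho$ is a distribution on spanning forests, $\mu^F$ is the Markov distribution on $F$ with marginals $\mu$, and $H$ is entropy. It satisfies $\Phi\le U^{\mathrm{TRW}}\le\Phi/\kappa$ [14, 2]. Since entropies lie in $[0,N\log q]$,
$$\mathrm{LP}(f)\le U^{\mathrm{TRW}}\le\mathrm{LP}(f)+N\log q.\tag{2}$$
Directly from the definition of $\Phi$,
$$\max\{\max f,\ N\log q\}\le\Phi\le\max f+N\log q.\tag{3}$$

## 3. Algorithm and Approximation Guarantee

**The Estimator.** Suppose that $\mathrm{SDP}(f)\le\Gamma\max f$ for all models with parameters $\kappa,q$. By (3), the quantity $\mathrm{SDP}(f)+N\log q$ lies between $\Phi$ and $(\Gamma+1)\Phi$. Hence
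$$\widehat\Phi=\frac{\mathrm{SDP}(f)+N\log q}{\sqrt{\Gamma+1}}$$
has $\alpha^2\le\Gamma+1$. Our method outputs $\widehat\Phi$ if $\Gamma+1<1/\kappa$ and runs $\mathrm{TRW}'$ otherwise. In the same way, by (2), a bound $\mathrm{LP}(f)\le\Gamma\max f$ gives $T(\kappa,q)\le\Gamma+1$.

The task is therefore to bound $\Gamma$. Rounding along a forest lets each vertex agree with one of its $d$ out-neighbours. We will make it agree with $k$ of them. If $d$ neighbours each suggest one of $q$ labels at random, then $k$ suggestions coincide once $q(d/q)^k$ is large. This is the source of the quantity $\lfloor\tau\rfloor$.

### 3.1 Rounding Spread Pseudo-Marginals

In this subsection each vertex may have its own finite label set. We write $|\pi|$ for the sum of the entries of $\pi$.

**Definition.** Pseudo-marginals $\mu$ are *$(B,Q,\epsilon)$-spread* if there is a random family of strictly positive probability vectors $(p_v)_{v\in V}$ and non-negative matrices $(\pi_{uv})_{uv\in E}$ with two properties. First, every outcome satisfies
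$$\pi_{uv}(a,b)\le Bp_u(a)p_v(b),\qquad\sum_b\pi_{uv}(a,b)\le Qp_u(a),\qquad\sum_a\pi_{uv}(a,b)\le Qp_v(b).\tag{4}$$
Second, for all edges $uv$ and $e$ and all labels $a,b$,
$$(1-\epsilon)\mu_{uv}(a,b)\le\mathbb E\,\pi_{uv}(a,b)\le\mu_{uv}(a,b),\qquad\mathbb E\big[\pi_{uv}(a,b)\,|\pi_e|\big]\le(1+\epsilon)\mu_{uv}(a,b).\tag{5}$$

Drawing the labels independently from the $p_v$ shows that
$$\max f\ge(1-\epsilon)\langle f,\mu\rangle/B.\tag{6}$$
The next lemma, proved in Appendix A, is the main step.

**Lemma 4.** *Let $0<\epsilon\le1/20$ and let $\mu$ be $(B,Q,\epsilon)$-spread. If an integer $k\ge1$ satisfies*
$$k^2Q\Big(1+\frac{kB}{\epsilon^2d}\Big)^{k-1}\le\epsilon^2d,\tag{7}$$
*then $\max f\ge(1-10\epsilon)\,\dfrac kd\,\langle f,\mu\rangle$.*

To *split* $\mu$, replace each label $a$ of each vertex $v$ by $\lceil q\mu_v(a)\rceil$ copies. Divide the mass of each label, and of each pair of labels, equally among its copies. Copies inherit the potentials of their originals. Splitting preserves $\langle f,\mu\rangle$ and does not increase $\max f$. The following is proved in Appendix B.

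**Lemma 5.** *Let $0<\epsilon\le1/20$.*

*(i) All pseudo-marginals are $(q,2,\epsilon)$-spread.*

*(ii) If $q\ge q_0(\epsilon)$ and $\mu$ has a vector representation, then after splitting it is $\big(500\epsilon^{-3}q/\log q,\ q^{\epsilon/2},\ \epsilon\big)$-spread.*

### 3.2 Evaluating the Guarantee for All $\kappa$ and $q$

We prove Theorem 1(a) and the first upper bound in Theorem 3. Both $R(\kappa,q)$ and $\log(1+\kappa q\log q)/(\kappa\log q)$ are at least $1$, by concavity of the logarithm. So the additive $1$ in $\Gamma+1$ is harmless. Since $\Gamma=q^2$ is always valid, we may also assume that $q$ is large.

Fix $\epsilon=1/20$. In both cases of Lemma 5 we have $B\log q\ge q$ and $Q\le q^{1/40}$. Put $h=B(\log q)/d$. We claim that
$$\langle f,\mu\rangle\le O\Big(\frac{d\log(1+h)}{\log q}\Big)\max f.\tag{8}$$

If $h\le1$, then $d\log(1+h)/\log q\ge B/2$, and (6) gives the claim. Otherwise let
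$$k=\Big\lfloor\frac{\log q}{1000\log(1+h)}\Big\rfloor.$$
If $k=0$, then (1) gives the claim.

If $k\ge1$, then $h\le q^{0.001}$, so $d\ge q^{0.999}$. Also $kB/(\epsilon^2d)=400kh/\log q\le h$. The left side of (7) is thus at most $(\log q)^2q^{1/40}q^{0.001}$, which is below $\epsilon^2d$ for large $q$. Lemma 4 now gives (8).

It remains to substitute for $B$ and use $1/\kappa\le d\le2/\kappa$. For the semidefinite relaxation $h=O(\kappa q)$, so $\Gamma=O(R(\kappa,q))$. For the linear relaxation $h\le\kappa q\log q$, which gives the bound in Theorem 3. ∎

### 3.3 Evaluating the Leading Constant

We prove Theorem 2(a) and the corresponding upper bound in Theorem 3. Let $\epsilon$ be small, let $y=\kappa q$ be large in terms of $\epsilon$, and put $k=\lfloor(1-\epsilon)\tau\rfloor$. If $k\le1$, the bound $1/\kappa$ of [2] suffices. Assume $k\ge2$, so that $1/\kappa\ge\sqrt q$.

In case (ii) of Lemma 5,
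$$1+\frac{kB}{\epsilon^2d}\le1+\frac{500\,y}{\epsilon^5\log y}\le y^{1+\epsilon/4}.$$
In case (i), the same quantity is at most $1+\epsilon^{-2}y\log q$. This is also at most $y^{1+\epsilon/4}$, provided $y\ge(\log q)^{8/\epsilon}$.

Since $y^k\le q^{1-\epsilon}$ and $q\ge y$ is large, the left side of (7) is in either case at most
$$(\log q)^2\,q^{\epsilon/2}\,\frac{q^{(1+\epsilon/4)(1-\epsilon)}}{y}\le\frac{(\log q)^2q^{-\epsilon/4}}{\kappa}\le\epsilon^2d.$$
So Lemma 4 permits $\Gamma=d/((1-10\epsilon)k)$. We have $\kappa d\le1+q^{-1/2}$ and $\kappa k\le q^{-1/2}\log q$, and therefore $\Gamma+1\le(1+O(\epsilon))/(\kappa k)$. Replacing $\epsilon$ by a small constant multiple of itself completes the proof. ∎

## 4. Relation to Hardness of Approximation

### 4.1 From Constraint Satisfaction to Sparse Models

A *2-CSP* is a finitely supported distribution on triples $(v,w,\mathcal C)$, where $v\ne w$ are variables and $\mathcal C\subset\mathcal X^2$. Its value is $\max_x\mathbb P[(x_v,x_w)\in\mathcal C]$.

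We need hard instances with completeness near $1$. Lee and Manurangsi [7] provide them with soundness $O(\log^2q/q)$. To cover all $\kappa$ we need one logarithm fewer, so Appendix C proves the following.

**Lemma 6.** *Assume UGC, and fix $0<\epsilon\le1/4$ and $q\ge2$. There is a polynomial-time reduction from 3SAT to 2-CSPs with alphabet size $q$ such that satisfiable formulas yield value at least $1-2\epsilon$, and unsatisfiable formulas yield value at most*
$$s=\frac{20\log q}{\epsilon q}.$$

Earlier bounded-degree reductions sample constraints at random (see [7]). We instead create one small gadget for every possible sample. Put
$$m=\lceil1/\epsilon\rceil,\qquad r_i=\lfloor i(1/\kappa-1)\rfloor,\qquad r=r_m.$$
Draw $v$ as the first variable of a random constraint. Conditionally on $v$, draw $r$ independent constraints $(v,w_j,\mathcal C_j)$. For each outcome, of probability $\omega$ say, add the following to the original variables:

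- a new path $c_1,\dots,c_m$, with potentials $\omega\mathbf 1[x_{c_i}=x_{c_{i+1}}]$;
- for $r_{i-1}<j\le r_i$, an edge $c_iw_j$ with potential $\omega\mathbf 1[(x_{c_i},x_{w_j})\in\mathcal C_j]$.

There are no other edges. Parallel edges are merged by adding their potentials. For fixed $\kappa,q,\epsilon$, the resulting model has polynomial size.

*Sparsity.* A run of $\ell$ consecutive path vertices contains $\ell-1$ path edges and meets at most $\ell(1/\kappa-1)+1$ edges to original variables. This is at most $\ell/\kappa$ edges in total. So $|E(S)|\le(|S|-1)/\kappa$ whenever $S$ contains an original variable. Every other $S$ induces a forest. Hence $\kappa(G)\ge\kappa$.

*Completeness.* Take an assignment of value at least $1-2\epsilon$, and give each path the label of its variable $v$. Since $m-1+r\ge m/\kappa-2$,
$$\max f\ge(1-2\epsilon)^2\,m/\kappa.\tag{9}$$

*Soundness.* Fix an assignment $x$ of the original variables, and define the random maximum load
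$$\Lambda=\max_{b\in\mathcal X}\#\{j\le r:(b,x_{w_j})\in\mathcal C_j\}.$$
If a path is labelled in $\ell$ maximal constant runs, its gadget satisfies at most $m-\ell+\ell\Lambda$ constraints. Therefore
$$\max f\le m\max_x\mathbb E\max\{1,\Lambda\}.\tag{10}$$

Let $s_v=\max_b\mathbb P[(b,x_w)\in\mathcal C\mid v]$, attained at $b=x'_v$. Give each variable its label from $x$ or from $x'$ by an independent fair coin. The resulting assignment has expected value at least $\frac14\mathbb E s_v$. Thus $\mathbb E s_v\le4s$ for unsatisfiable formulas.

With $y=\kappa q$ and $C_\epsilon=20m/\epsilon$, we also have $rs\le C_\epsilon(\log q)/y$. Appendix D deduces the following bounds.

**Lemma 7.** *For every $\lambda>0$,*
$$\mathbb E[\Lambda\mid v]\le\frac{\log q+rs_v(e^\lambda-1)}{\lambda}.\tag{11}$$
*If $\mathbb E s_v\le4s$ and $y\ge y_0(\epsilon)$, then*
$$\mathbb E\max\{1,\Lambda\}\le(1+19\epsilon)\lfloor(1+\epsilon)\tau\rfloor.\tag{12}$$

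### 4.2 Proofs of the Lower Bounds

Multiply all potentials by a sufficiently large multiple of $N\log q$. By (3), $\Phi$ is then within any prescribed relative error of $\max f$. A method can therefore separate the two cases whenever $\alpha^2$ is smaller than the ratio of the bounds (9) and (10).

*Theorem 1(b).* Take $\epsilon=1/4$ and $\lambda=\log(1+y)$ in (11). Averaging over $v$ gives
$$\mathbb E\max\{1,\Lambda\}\le1+\frac{(1+4C_{1/4})\log q}{\log(1+y)}=O\Big(\frac{\log(1+q)}{\log(1+\kappa q)}\Big).$$
The ratio of (9) to (10) is thus $\Omega(R(\kappa,q))$. ∎

*Theorem 2(b).* By (12), the ratio is at least $(1-23\epsilon)/(\kappa\lfloor(1+\epsilon)\tau\rfloor)$. Replace $\epsilon$ by $\epsilon/23$. ∎

*Lower bounds in Theorem 3.* Take $\mathcal X=\mathbb Z_q$. Build the same gadgets on fixed distinct variables $w_1,\dots,w_r$, with constraints $\mathcal C_j=\{(b,a):b-a=\sigma_j\}$ for independent uniform shifts $\sigma_j$.

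Every constraint is a bijection. Hence there are pseudo-marginals, uniform at each vertex, that satisfy all the constraints, and $\mathrm{LP}(f)\ge(1-2\epsilon)m/\kappa$. For any $x$, the load $\Lambda$ is that of $r$ independent uniform balls in $q$ bins. So (10)–(12) apply with $s_v=1/q$.

Scaling the potentials and using (2) and (3) shows that $T(\kappa,q)\ge\mathrm{LP}(f)/\max f$. The sharp lower bound now follows from (12).

For the general lower bound, take $\epsilon=1/4$ and $\lambda=\log(1+\kappa q\log q)\le2\log q$. Then $r\le4/\kappa$, and (11) gives $\mathbb E\max\{1,\Lambda\}\le7(\log q)/\lambda$. Hence $T(\kappa,q)\ge\lambda/(14\kappa\log q)$. ∎

## 5. Conclusions

Under UGC, the best polynomial-time ratio has order $\sqrt{R(\kappa,q)}$ throughout the parameter range. The ratio $1/\sqrt\kappa$ of Cosson and Shah is asymptotically optimal when $q\ge\kappa^{-2-\delta}$, for any fixed $\delta>0$. It improves asymptotically by a factor of at least $\sqrt2$ when $q\le\kappa^{-2+\delta}$.

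We have not determined the leading constant in two situations: when $\kappa q$ stays bounded, and when $\tau$ tends to an integer $k\ge2$. In the first, Theorem 1 gives the order. In the second, Theorem 2 places the optimal $\alpha^2$ asymptotically between $1/(k\kappa)$ and $1/((k-1)\kappa)$.

## Appendix A. Proof of Lemma 4

A few vertices will commit to random labels. Each remaining vertex then chooses a label with probability proportional to a likelihood, computed from the commitments of its out-neighbours. This choice is in the spirit of the likelihood encoder used in soft covering [1].

Orient $G$ with out-degrees at most $d$. For now, fix an outcome $(p,\pi)$ satisfying (4), and put $L_v=\frac1d\sum_{u:\,v\to u}|\pi_{uv}|$.

*The rounding.* For each vertex $u$ and each round $i\in\{1,\dots,k\}$, independently draw a proposal $X_{u,i}$. It equals $a$ with probability $\frac\epsilon kp_u(a)$ and is empty with probability $1-\frac\epsilon k$. A vertex with a non-empty proposal takes its first such proposal as its label. Any other vertex $v$ takes the label $Y_v$ defined next.

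Fix $v$, and let $u$ range over its out-neighbours. Set
$$\nu(b)=\epsilon p_v(b)+\frac1d\sum_{u,a}\pi_{uv}(a,b),\qquad w_b(0)=\frac{\epsilon p_v(b)}{\nu(b)},\qquad w_b(u,a)=\frac{\pi_{uv}(a,b)}{d\,\nu(b)}.$$
Then $\sum_b\nu(b)=L_v+\epsilon$, and each $w_b$ is a probability distribution. Define
$$r_b(u,a)=\frac{k\,w_b(u,a)}{\epsilon p_u(a)},\qquad S_i(b)=w_b(0)+\sum_{u,a}r_b(u,a)\mathbf 1[X_{u,i}=a],$$
$$Z_b=\nu(b)\prod_{i=1}^kS_i(b)>0,\qquad Z=\sum_bZ_b.$$
Given the proposals, let $Y_v=b$ with probability $Z_b/Z$.

Writing $K=kB/(\epsilon^2d)$, the three inequalities in (4) give
$$r_b(u,a)\le K,\qquad\sum_b\nu(b)r_b(u,a)\le\frac{kQ}{\epsilon d},\qquad\sum_aw_b(u,a)\le\frac Q{\epsilon d}.\tag{13}$$

*A change of measure.* The function $S_i(b)$ has mean $1$. It is the density of the following modification of round $i$: sample from $w_b$, do nothing if the result is $0$, and overwrite $X_{u,i}$ by $a$ if the result is $(u,a)$.

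Fix an out-neighbour $u$, labels $a,b$ and a round $i$. Let $A_i$ be the event that $X_{u,i}=a$ and all other proposals of $u$ are empty. Let $\mathbb P^*$ be the law obtained by overwriting $X_{u,i}$ by $a$ and modifying every other round independently as above. Since $S_i(b)\ge r_b(u,a)\mathbf 1[X_{u,i}=a]$,
$$\mathbb P(A_i,\,Y_v=b)=\mathbb E\Big[\mathbf 1_{A_i}\frac{Z_b}Z\Big]\ge\frac{\pi_{uv}(a,b)}d\,\mathbb E^*\Big[\frac{\mathbf 1_{A_i}}Z\Big]\ge\frac{\pi_{uv}(a,b)}d\cdot\frac{\mathbb P^*(A_i)^2}{\mathbb E^*Z}.\tag{14}$$
The last step is Cauchy–Schwarz. By a union bound, (13) and (7),
$$\mathbb P^*(A_i)\ge1-k\Big(\frac\epsilon k+\frac Q{\epsilon d}\Big)\ge1-2\epsilon.$$

To bound $\mathbb E^*Z$, condition on the pair $(u_j,a_j)$ written in each round $j$, if there is one. The rounds remain independent. For every label $c$, the conditional mean of $S_j(c)$ is at most $1+r_c(u_j,a_j)$, where the last term is read as $0$ if nothing was written.

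For numbers $t_j\in[0,K]$, telescoping gives $\prod_{j=1}^k(1+t_j)\le1+(1+K)^{k-1}\sum_jt_j$. Using (13) and then (7), we obtain
$$\mathbb E^*Z\le L_v+\epsilon+(1+K)^{k-1}\frac{k^2Q}{\epsilon d}\le L_v+2\epsilon.$$

*The value of the rounding.* The events $A_1,\dots,A_k$ are disjoint, and each implies $x_u=a$. Independently of these events and of $Y_v$, the vertex $v$ has only empty proposals with probability at least $1-\epsilon$. Summing (14) over $i$ gives
$$\mathbb P(x_u=a,\,x_v=b\mid p,\pi)\ge(1-5\epsilon)\,\frac kd\cdot\frac{\pi_{uv}(a,b)}{L_v+2\epsilon}.$$

Now average over $(p,\pi)$. If $\mu_{uv}(a,b)>0$, Cauchy–Schwarz and (5) give
$$\mathbb E\frac{\pi_{uv}(a,b)}{L_v+2\epsilon}\ge\frac{(\mathbb E\pi_{uv}(a,b))^2}{\mathbb E[\pi_{uv}(a,b)(L_v+2\epsilon)]}\ge\frac{(1-\epsilon)^2}{1+3\epsilon}\,\mu_{uv}(a,b).$$
Thus $\mathbb P(x_u=a,x_v=b)\ge(1-10\epsilon)\frac kd\mu_{uv}(a,b)$ for every edge and every pair of labels. Multiplying by $f_{uv}(a,b)\ge0$ and summing proves the lemma. ∎

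## Appendix B. Proof of Lemma 5

*Part (i).* Take $\pi=\mu$ and $p_v=\frac12(\mu_v+1/q)$, the smoothing behind the classical factor-$q$ rounding (cf. [13]). Then $p_v\ge\mu_v/2$ and $p_v\ge\sqrt{\mu_v/q}$. Since $\mu_{uv}(a,b)\le\sqrt{\mu_u(a)\mu_v(b)}$, (4) holds with $B=q$ and $Q=2$. Condition (5) is immediate.

*Part (ii).* The idea of gaining a factor $\log q$ from Gaussian correlations, while using orthogonality to control the other labels, comes from [6]. We implement it with exponential weights.

Let $n_{v,a}=\lceil q\mu_v(a)\rceil$, and give each copy of $a$ the vector $\sqrt q\,z_{v,a}/n_{v,a}$. The Gram matrix $\Sigma_v$ of these vectors at $v$ is block diagonal. Its non-zero eigenvalues are $q\mu_v(a)/n_{v,a}\le1$. We may therefore add components with Gram matrix $I-\Sigma_v$, in a new orthogonal subspace for each $v$.

From now on, labels and $\mu$ refer to the split instance. Each vertex has at most $2q$ labels, each of mass at most $1/q$. The resulting vectors $\xi_{v,a}$ are orthonormal at each vertex and satisfy
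$$\langle\xi_{u,a},\xi_{v,b}\rangle=q\mu_{uv}(a,b)\qquad(uv\in E).$$

Let $g$ be a standard Gaussian vector and let $t^2=\frac\epsilon8\log q$. Define
$$W_{v,a}=e^{t\langle g,\xi_{v,a}\rangle-t^2/2},\qquad M_v=\sum_aW_{v,a},\qquad p_v(a)=W_{v,a}/M_v,$$
$$D_{uv}(a,b)=W_{u,a}W_{v,b}\,e^{-t^2q\mu_{uv}(a,b)}.$$
Set $\pi_{uv}(a,b)=\mu_{uv}(a,b)D_{uv}(a,b)$ if
$$M_u,M_v\le12q/\epsilon\quad\text{and}\quad W_{u,a},W_{v,b}\le4q^{\epsilon/4}/\epsilon,\tag{15}$$
and set $\pi_{uv}(a,b)=0$ otherwise.

*Verifying (4).* Using $xe^{-x}\le1/e$,
$$\frac{\pi_{uv}(a,b)}{p_u(a)p_v(b)}\le\Big(\frac{12q}\epsilon\Big)^2\frac1{e\,t^2q}\le\frac{500q}{\epsilon^3\log q}.$$
Since $\mu_u(a)\le1/q$, we also have $\sum_b\pi_{uv}(a,b)\le48\epsilon^{-2}q^{\epsilon/4}p_u(a)\le q^{\epsilon/2}p_u(a)$ for large $q$. The third inequality is symmetric.

*Verifying (5).* Fix $uv,a,b$ and put $\zeta=\xi_{u,a}+\xi_{v,b}$. Then
$$D_{uv}(a,b)=e^{t\langle g,\zeta\rangle-t^2\|\zeta\|^2/2}.$$
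This is the density of the law $\widetilde{\mathbb P}$ under which $g$ is shifted by $t\zeta$.

For any vertex $w$, put $\sigma_{w,c}=\langle\zeta,\xi_{w,c}\rangle$. We have $\sigma_{w,c}\le2$, and $\sum_c\sigma_{w,c}^2\le4$ by Bessel's inequality. So at most $4\sqrt q$ labels of $w$ have $\sigma_{w,c}>q^{-1/4}$, and their total mass is at most $4/\sqrt q$. For large $q$ it follows that
$$\widetilde{\mathbb E}W_{w,c}=e^{t^2\sigma_{w,c}}\le q^{\epsilon/4},\qquad\widetilde{\mathbb E}M_w\le2q\,e^{t^2q^{-1/4}}+4q^{1/2+\epsilon/4}\le3q.$$
Similarly, for every edge $ww'$,
$$\widetilde{\mathbb E}|\pi_{ww'}|\le\sum_{c,c'}\mu_{ww'}(c,c')e^{t^2(\sigma_{w,c}+\sigma_{w',c'})}\le e^{2t^2q^{-1/4}}+8q^{-1/2+\epsilon/2}\le1+\epsilon.$$

By Markov's inequality, each of the four conditions in (15) fails with $\widetilde{\mathbb P}$-probability at most $\epsilon/4$. Now (5) follows from
$$\mathbb E\pi_{uv}(a,b)=\mu_{uv}(a,b)\,\widetilde{\mathbb P}[(15)\text{ holds}],\qquad\mathbb E\big[\pi_{uv}(a,b)|\pi_e|\big]\le\mu_{uv}(a,b)\,\widetilde{\mathbb E}|\pi_e|.\qquad∎$$

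## Appendix C. Proof of Lemma 6

We use two published results.

*Raghavendra's theorem* [12]. Suppose a 2-CSP has basic semidefinite value at least $c_0$ and value at most $s_0$. Under UGC, for every $\eta>0$ it is NP-hard to distinguish 2-CSPs over the same alphabet with value at least $c_0-\eta$ from those with value at most $s_0+\eta$. We may assume that each constraint has two distinct variables: a constraint on a repeated variable is unary, and can be given a dummy second variable.

*Two-function Gaussian hypercontractivity* [10, Chapter 11]. If $X,Y$ are $\rho$-correlated standard Gaussian vectors with $0\le\rho\le1$, then for all measurable sets $S,S'$,
$$\mathbb P(X\in S,\,Y\in S')\le\big(\mathbb P(X\in S)\,\mathbb P(Y\in S')\big)^{1/(1+\rho)}.$$

It suffices to construct one instance with a suitable gap. As in [3], we start from a continuous geometric instance and discretize it. Hypercontractivity was used for large-alphabet soundness in [5].

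*The continuous instance.* Let $\mathcal X=\mathbb Z_q$ and $D=\lceil2\epsilon^{-1}\log q\rceil\le3\epsilon^{-1}\log q$. Draw independent uniform shifts $\sigma_1,\dots,\sigma_D\in\mathbb Z_q$. Let $P_\sigma$ be the permutation matrix with entries $\mathbf 1[b-a=\sigma]$, and put
$$J=\frac{1-\epsilon}D\sum_{j=1}^DP_{\sigma_j}.$$
Given the shifts, let $X,Y\in\mathbb R^{q\times n}$ be jointly Gaussian, each with independent standard entries, with
$$\mathbb E[X_{a,i}Y_{b,i'}]=J_{ab}\mathbf 1[i=i'].$$
Such a pair exists because $\|J\|\le1$. Measurable labellings $F,F':\mathbb R^{q\times n}\to\mathbb Z_q$ *succeed* if $F'(Y)-F(X)\in\{\sigma_1,\dots,\sigma_D\}$.

*Its value is at most $eD/q$.* Put $\rho=(1-\epsilon)/(\epsilon D)\le1/(2\log q)<1$. We can write
$$(X,Y)=\sqrt{1-\epsilon}\,(X^0,Y^0)+\sqrt\epsilon\,(X^1,Y^1),$$
where the two pairs have standard Gaussian marginals and are independent given the shifts. Their cross-covariances are $\frac1D\sum_{j\ge2}P_{\sigma_j}$ and $\rho P_{\sigma_1}$, respectively. In particular, $(X^0,Y^0)$ is independent of $\sigma_1$.

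Let $\phi_a=\mathbb P(F(X)=a\mid X^0)$ and $\psi_b=\mathbb P(F'(Y)=b\mid Y^0)$. Given the shifts, $X^1$ and $Y^1$ are $\rho$-correlated up to a permutation of rows. Hypercontractivity therefore gives
$$\mathbb P\big(F(X)=a,\ F'(Y)=a+\sigma_1\ \big|\ X^0,Y^0,\sigma_1,\dots,\sigma_D\big)\le(\phi_a\psi_{a+\sigma_1})^{1/(1+\rho)}.$$
Sum over $a$ and average over $\sigma_1$. Since $\sum_{a,b}\phi_a\psi_b=1$, concavity gives
$$\mathbb P\big(F'(Y)-F(X)=\sigma_1\big)\le\frac1q\,\mathbb E\sum_{a,b}(\phi_a\psi_b)^{1/(1+\rho)}\le\frac{q^{2\rho}}q\le\frac eq.$$
By symmetry the same holds for every $\sigma_j$, and a union bound proves the claim.

*Discretization.* Take a finite net of the orthonormal $q$-frames in $\mathbb R^n$. The variables of the finite instance are two disjoint copies of this net. Map $X/\sqrt n$ to a nearest frame $\xi$ in the first copy, and $Y/\sqrt n$ to a nearest frame $\xi'$ in the second. Place the constraint above on $(\xi,\xi')$.

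Let $n\to\infty$ and let the mesh of the net tend to $0$, with $q$ and $\epsilon$ fixed. By the law of large numbers, $\langle\xi_a,\xi'_b\rangle-J_{ab}\to0$ in probability for all $a,b$.

Choose a unit vector $z_0$ orthogonal to $\mathbb R^n$, and set
$$z_{\xi,a}=\frac{z_0}q+\frac1{\sqrt q}\Big(\xi_a-\frac1q\sum_c\xi_c\Big).$$
These vectors sum to $z_0$ and satisfy $\langle z_{\xi,a},z_{\xi,b}\rangle=\mathbf 1[a=b]/q$. All row and column sums of $J$ equal $1-\epsilon$, so
$$\langle z_{\xi,a},z_{\xi',b}\rangle=\frac{J_{ab}}q+\frac\epsilon{q^2}+o(1)\quad\text{in probability}.$$

Fix $n$ and the net so that, with probability at least $1/2$, all these inner products are at least $J_{ab}/q$. Condition the distribution of constraints on this event. The inner products are now non-negative on every edge, so the vectors are feasible. Their value is at least $\sum_{a,b}J_{ab}/q=1-\epsilon$.

Every assignment of the finite instance defines measurable labellings $F,F'$. Its value is therefore at most $2eD/q<17(\log q)/(\epsilon q)$. Raghavendra's theorem with a small $\eta$ completes the proof. ∎

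## Appendix D. Proof of Lemma 7

Given $v$, the load $\Lambda_b$ of a label $b$ is binomial with $r$ trials and success probability at most $s_v$. By Jensen's inequality,
$$e^{\lambda\mathbb E[\Lambda\mid v]}\le\sum_b\mathbb E[e^{\lambda\Lambda_b}\mid v]\le q\exp\big(rs_v(e^\lambda-1)\big),$$
which is (11).

For (12), let $k=\lfloor(1+\epsilon)\tau\rfloor$, so that $k\ge1$ and $\tau\le2k$. Call $v$ *bad* if $s_v>s/\epsilon$. This has probability at most $4\epsilon$. Apply (11) with $\lambda=\frac12\log y$, and use $rs\le C_\epsilon(\log q)/y$. For large $y$ this gives
$$\mathbb E[\Lambda\,\mathbf 1_{v\text{ bad}}]\le8\epsilon\tau+\frac{8C_\epsilon\tau}{\sqrt y}\le9\epsilon\tau\le18\epsilon k.$$

Now suppose $v$ is not bad. We have $(\Lambda-k)_+\le\sum_b\binom{\Lambda_b}{k+1}$ and $k+1\ge(1+\epsilon)\tau$. Hence, for large $y$,
$$\mathbb E[(\Lambda-k)_+\mid v]\le q\Big(\frac{e\,rs}{\epsilon(k+1)}\Big)^{k+1}\le q\Big(\frac{eC_\epsilon\log y}{\epsilon y}\Big)^{k+1}\le q\,y^{-(1-\epsilon/3)(1+\epsilon)\tau}\le q^{-\epsilon/3}\le\epsilon.$$
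Here we used $y^\tau=q\ge y$. Adding the two contributions gives
$$\mathbb E\max\{1,\Lambda\}\le k+18\epsilon k+\epsilon\le(1+19\epsilon)k.\qquad∎$$
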